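# The Power of Tolls in Dynamic Networks with Several Destinations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graf, Harks and Schwarz showed that dynamic tolls implement the system optimum when all users share a destination, and that the best tolled equilibrium can be arbitrarily inefficient in a network with five commodities. We prove that the price of stability achievable by tolls equals 1 whenever no destination lies on a directed cycle, for any number of sources, destinations and values of time. With one additional exit fee, this holds in every network. The result is sharp in two ways, already with one source and two destinations. First, the optimum need not be attained: in an acyclic network on three nodes, no measurable tolls of either sign implement the unique system optimum. Second, if one destination lies on a cycle, the price of stability is unbounded with two commodities.

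## 1. Known and new results

Write TT(g) for the total travel time of a dynamic flow g. A flow is *implementable* if it is induced by an exact dynamic equilibrium under nonnegative, anonymous, time-dependent edge tolls. For a given instance, put

$$\mathrm{PoS}=\frac{\inf\{\mathrm{TT}(g): g\text{ implementable}\}}{\inf\{\mathrm{TT}(g): g\text{ a flow}\}}.$$

Full definitions are in Section 2.

### Previous work

Static system optima are always implementable [4, 5]. For dynamic flows, Frascaria and Olver [6] treated homogeneous users with one source and one destination. The strongest results I know of are due to Graf, Harks and Schwarz.

* **One destination.** With one source and monotone travel times, as in the Vickrey model, every system optimum is implementable [1, Thm. 4.4]. The 2026 extension [3] of [2] allows several sources. It shows that a boundedly supported flow with positive travel times is implementable if and only if no flow leaves the destination. Together with [1, Thm. 4.3], this implements system optima for any number of sources.
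* **Several destinations, lower bound.** PoS is unbounded on a family of Vickrey instances with five commodities and several sources [1, Thm. 3.2, Cor. 3.4]. The construction uses a cycle through a destination.
* **Several destinations, conditional characterization.** If u is implementable, then a linear program P(u), recalled in Section 4, has an optimal solution inducing u [1, Thm. 3.1]. The converse is proved in [3] under the hypothesis that P(u) satisfies strong duality with bounded dual variables. That hypothesis is established there for a single destination.

### New results

An *exit fee* is a charge z(t) ≥ 0 for ending a trip at time t. Capital letters denote cumulative inflows, so $G_e(t)=\int_0^t g_e$. Conditions (L1) and (L2) of Section 2 say that network loading is unique and continuous. The Vickrey model satisfies both.

**Theorem 1.** *Consider any instance satisfying (L1) and (L2). Let u be any flow, supported in [0,H], and let η>0. There is a flow g, supported in [0,H+η], with*

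$$\max_e\|G_e-U_e\|_\infty\le\eta,\qquad |\mathrm{TT}(g)-\mathrm{TT}(u)|\le\eta,$$

*that is induced by an exact equilibrium under bounded, continuous, nonnegative tolls and one exit fee common to all users.*

*If no destination lies on a directed cycle, no exit fee is needed. In that case PoS = 1.*

**Theorem 2.** *There is an acyclic Vickrey instance with three nodes, one source, two destinations and three commodities whose system optimal edge flow is unique, has no queues, and is not implementable. It remains non-implementable if tolls may be arbitrary real-valued measurable functions.*

Theorem 2 shows that the infimum in Theorem 1 need not be attained. It also shows that the strong duality hypothesis of [3] can fail and cannot be dropped (Corollary 8). Three commodities is the minimum for an acyclic example (Corollary 6).

**Theorem 3.** *PoS is unbounded on Vickrey instances with one source and two commodities, in which only one destination lies on a cycle. This holds for all values of time, including equal ones.*

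Theorem 3 uses the smallest possible numbers of sources, destinations and commodities. For the Vickrey model, the picture is now as follows.

| | One destination | Two or more destinations |
|---|---|---|
| No destination on a cycle | Optimum implementable [1, 3] | PoS = 1 (Thm. 1), not always attained (Thm. 2) |
| General networks | Optimum implementable [1, 3] | PoS unbounded with 2 commodities (Thm. 3; previously 5) |

## 2. Model and preliminaries

We use the model of [1] on the time axis [0,∞). There is a finite digraph (V,E) and a finite set of commodities. Commodity i has a source $s_i$, a reachable destination $d_i\ne s_i$, a value of time $\gamma_i>0$, and a nonzero inflow rate $r_i\in L^1_+$ of bounded support. Put $Q=\sum_i\int r_i$.

Let $\mathcal W_i$ be the set of $s_i$–$d_i$ walks, labelled by i. A *walk flow* is a family $h=(h_w)$ in $L^1_+$, with finitely many nonzero members, such that $\sum_{w\in\mathcal W_i}h_w=r_i$ for all i.

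**Loading.** Every $g\in (L^1_+)^E$ determines continuous exit-time functions with $T^g_e(t)\ge t+\tau$, where τ>0 is a constant. For a walk w with edges $w[1],\dots,w[|w|]$, set

$$A^g_{w,1}(t)=t,\qquad A^g_{w,j+1}=T^g_{w[j]}\circ A^g_{w,j},\qquad A^g_w=A^g_{w,|w|+1}.$$

Sending h through the network with the travel times of g gives the measures

$$\ell^g(h)_e=\sum_{(w,j):\,w[j]=e}(A^g_{w,j})_\#(h_w\,dt),$$

where # denotes push-forward. We identify densities with measures and assume:

* **(L1)** For every walk flow h there is exactly one g with $\ell^g(h)=g$. We write g=ℓ(h) and call such a g a *flow*.
* **(L2)** If walk flows $h^n$ use a common finite set of walks and converge weakly in $L^1$ to h, then $T_e^{\ell(h^n)}\to T_e^{\ell(h)}$ locally uniformly.

For g=ℓ(h), the total travel time is

$$\mathrm{TT}(g)=\sum_e\int (T^g_e(t)-t)g_e(t)\,dt=\sum_w\int(A^g_w(t)-t)h_w(t)\,dt.$$

A *system optimum* is a flow minimizing TT.

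**Equilibria.** Under measurable tolls $p_e(t)$, a particle entering $w\in\mathcal W_i$ at time t has cost

$$\gamma_i(A^g_w(t)-t)+\sum_{j\le |w|}p_{w[j]}(A^g_{w,j}(t)).$$

If exit fees $z_d$ are present, we add $z_{d_i}(A^g_w(t))$. The walk flow h is an *equilibrium* if, with g=ℓ(h), each $w\in\mathcal W_i$ is a cheapest walk in $\mathcal W_i$ for almost all t with $h_w(t)>0$. Implementability also requires finite toll revenue. This is automatic for bounded tolls, and our negative results do not use it.

**The Vickrey model.** Edge e has a transit time $\tau_e>0$ and a capacity $\nu_e>0$, and

$$T_e^g(t)=\tau_e+\max_{0\le x\le t}\Big(x+\frac{G_e(t)-G_e(x)}{\nu_e}\Big).\tag{1}$$

For t′≥t this gives $T_e^g(t')-T_e^g(t)\ge (G_e(t')-G_e(t))/\nu_e$. Hence the outflow rate is at most $\nu_e$. The total waiting time on e is zero if and only if $g_e\le\nu_e$ a.e. Formula (1) also gives:

> **(V)** If volume at least m enters e during [x,t], then every particle entering e at or after time t leaves after time $x+m/\nu_e$.

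**Two conventions.** We allow parallel edges. They can be removed by splitting an edge into two halves of the same capacity, since the second half never has a queue. Also, [1] fixes a planning horizon in advance. Theorems 2 and 3 hold for every sufficiently long horizon, and Theorem 1 applies whenever the horizon extends strictly beyond the support of u.

The next lemma is standard (cf. [7, 8]). We include a proof for completeness.

**Lemma 4.** *The Vickrey model satisfies (L1) and (L2).*

*Proof.* Take $\tau=\min_e\tau_e$. The restriction of $\ell^g(h)$ to [0,t+τ] depends only on g on [0,t]. If $\ell^g(h)=g$ on [0,t], then the outflow bound shows that this restriction has density at most $\sum_i r_i+\sum_e\nu_e$. So the solution extends uniquely in steps of length τ. If the walks used have at most N edges, its total mass is at most NQ. This proves (L1).

For (L2), the flows $g^n=\ell(h^n)$ obey these density and mass bounds. By (1), their travel times are uniformly bounded, so they have a common bounded support. By the Dunford–Pettis theorem, every subsequence has a further subsequence converging weakly to some g. Along it, $G^n\to G$ uniformly. Hence $T^{g^n}_e\to T^g_e$ uniformly by (1), and the functions $A_{w,j}$ converge locally uniformly. Testing $\ell^{g^n}(h^n)=g^n$ against continuous functions gives $\ell^g(h)=g$. Thus g=ℓ(h), and (L2) follows. ∎

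The following potential argument is in the spirit of the tolls for homogeneous users in [9, 3].

**Lemma 5.** *Suppose no destination lies on a directed cycle. An equilibrium under bounded nonnegative tolls and bounded exit fees $z_d$ is also an equilibrium under bounded nonnegative tolls alone. If the original tolls and fees are continuous, so are the new tolls.*

*Proof.* Let g be the induced flow and let Z bound the fees. Put $z_v=0$ if v is not a destination. Choose rk: V→ℕ constant on strongly connected components and strictly increasing along edges between components. For e=(v,v′), set

$$p'_e(t)=p_e(t)+z_{v'}(T^g_e(t))-z_v(t)+Z\,(\mathrm{rk}\,v'-\mathrm{rk}\,v).$$

If v is a destination, then e lies on no cycle, so the rank increases along e. Otherwise $z_v=0$. In both cases $p'_e\ge p_e\ge0$.

Along a walk $w\in\mathcal W_i$ entered at time t, the added terms sum to

$$z_{d_i}(A^g_w(t))-z_{s_i}(t)+Z(\mathrm{rk}\,d_i-\mathrm{rk}\,s_i).$$

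This is the exit fee plus a term independent of w. ∎

**Corollary 6.** *Suppose no destination lies on a directed cycle. If commodities with the same destination have the same value of time, every flow is implementable. In the Vickrey model, the same conclusion holds whenever there are at most two commodities.*

*Proof.* Given a walk flow, let $H_1$ bound its arrival times. Use zero tolls and fees $z_{d_i}(t)=\gamma_i(H_1-t)^+$. A walk then costs $\gamma_i(\max\{A_w(t),H_1\}-t)$, so all used walks are cheapest. Apply Lemma 5.

With two commodities, the only remaining case is a common destination. No flow leaves it, so the result of [3] quoted in Section 1 applies. ∎

## 3. Proof of Theorem 1

Write $u=\ell(h^*)$. We first let the tolls depend on the walk flow h, and then freeze them at a fixed point, found as in the usual existence proofs for dynamic equilibria [7, 8].

The tolls penalize the difference between ℓ(h) and a *shadow flow*: the flow that $h^*$ would produce under the travel times of h. Comparing h with $h^*$ in the equilibrium inequality then produces a squared norm, although network loading is nonlinear.

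### Step 1: The penalty

Choose N such that Nτ ≥ H+η and every walk used by $h^*$ has at most N edges. Let W be the finite set of labelled walks with at most N edges, and let Λ be the set of walk flows using only W.

All $r_i$ are supported in [0,H]. The set Λ is convex and weakly compact in $L^1[0,H]^W$ by the Dunford–Pettis theorem. It is weakly metrizable because this space is separable. Continuity in h always refers to this topology.

Write $T^h,A^h$ for $T^{\ell(h)},A^{\ell(h)}$. By (L2), the map $h\mapsto A^h_{w,j}$ is continuous from Λ to C[0,H]. So there is $H_0$ such that $A^h_w(t)<H_0$ for all h∈Λ, w∈W and t≤H. Define

$$\hat g^h=\ell^{\ell(h)}(h^*),\qquad D^h_e(t)=\big(\ell(h)_e-\hat g^h_e\big)([0,t]),\qquad \varphi^h_e(t)=\int_{\min\{t,H_0\}}^{H_0}D^h_e(x)\,dx.$$

The measures $\hat g^h_e$ need not have densities. By Fubini's theorem,

$$\sum_e\int\varphi^h_e\,d\big(\ell(h)_e-\hat g^h_e\big)=\sum_e\int_0^{H_0}D_e^h(x)^2\,dx=:\|D^h\|^2.\tag{2}$$

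The measures $\ell(h)_e$ and $\hat g^h_e$ have mass at most NQ. Their integrals against any continuous function depend continuously on h. Hence, if $h^n\to h$, their distribution functions converge boundedly and almost everywhere. It follows that $h\mapsto D^h$ is continuous in $L^2$ and $h\mapsto\varphi^h$ is continuous in the supremum norm. Moreover, $|\varphi_e^h|\le\Phi:=NQH_0$.

Both measures are concentrated on $[0,H_0)$. If $\|D^h\|=0$, then g=ℓ(h) therefore satisfies $\ell^g(h^*)=g$. By uniqueness in (L1),

$$\|D^h\|=0\quad\Longrightarrow\quad \ell(h)=u.\tag{3}$$

Finally, let $S_w$ be the closed support of the measure $h^*_w\,dt$, and put

$$\theta(h)=\max\{A^h_{w,j}(t): w\in W,\ j\le|w|,\ t\in S_w\}.$$

This is the last time at which the shadow flow enters an edge. It is continuous in h, and θ(h)≤H whenever ℓ(h)=u.

### Step 2: The tolls

Fix K>0, put $\bar\gamma=\max_i\gamma_i$, and define

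$$z(t)=\frac{K\Phi}{\tau}(H_0+\tau-t)^+,\qquad \rho(x)=\min\{1,2x^+/\eta\},\qquad B=\bar\gamma H_0+NK\Phi+z(0)+1,$$

$$p^h_e(t)=K\varphi^h_e(t)+z(t)-z(T^h_e(t))+B\rho(t-\theta(h)).$$

These tolls are bounded and continuous in t. For $t\le H_0$ we have $z(t)-z(T_e^h(t))\ge z(t)-z(t+\tau)=K\Phi$. For $t>H_0$ we have $\varphi^h_e(t)=0$, and z is nonincreasing. Thus, for all t,

$$p^h_e(t)\ge B\rho(t-\theta(h))\ge0.\tag{4}$$

Charge the exit fee z at every destination. The z-terms telescope, so a walk $w\in\mathcal W_i$ of any length has cost

$$c^h_w(t)=\gamma_i(A^h_w(t)-t)+z(t)+\sum_{j\le|w|}\Big(K\varphi^h_{w[j]}(A^h_{w,j}(t))+B\rho\big(A^h_{w,j}(t)-\theta(h)\big)\Big).\tag{5}$$

We will use two consequences.

* **(a)** If $t\in S_w$, the ρ-terms in (5) vanish, and $c^h_w(t)<B$.
* **(b)** A walk that enters some edge at or after time θ(h)+η/2 costs at least B, by (4).

### Step 3: A fixed point

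The map $h\mapsto(c^h_w)_{w\in W}$ is continuous from Λ to $C[0,H]^W$. Therefore

$$J(h,h')=\sum_{w\in W}\int c^h_w\,h'_w\,dt$$

is continuous on Λ×Λ and linear in h′. The correspondence $h\mapsto\arg\min_{h'\in\Lambda}J(h,h')$ has nonempty convex values and a closed graph. By the Kakutani–Fan–Glicksberg theorem, it has a fixed point $h^K$.

At almost every departure time, $h^K$ uses only walks that are cheapest within $W\cap\mathcal W_i$ under the costs $c^{h^K}$. Otherwise, assigning all demand to the first cheapest walk in a fixed ordering would decrease $J(h^K,\cdot)$.

Now expand $J(h^K,h^K)\le J(h^K,h^*)$ using (5):

* The z-terms agree, since both walk flows meet the same demands.
* On the left, the travel-time terms and ρ-terms are nonnegative.
* On the right, the ρ-terms vanish by (a), and the travel-time terms total at most $\bar\gamma H_0Q$.
* The difference of the φ-terms is K times the left side of (2).

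We obtain

$$K\,\|D^{h^K}\|^2\le\bar\gamma H_0Q.\tag{6}$$

### Step 4: Large K

The set Λ and the right side of (6) do not depend on K. Choose a sequence K→∞ along which $h^K$ converges to some $h^\infty\in\Lambda$. By (6) and continuity, $\|D^{h^\infty}\|=0$. By (3), $\ell(h^\infty)=u$.

Consequently, the cumulative inflows of $\ell(h^K)$ converge to U. The convergence is uniform, since these functions are monotone and constant after $H_0$, and U is continuous. Also $\mathrm{TT}(\ell(h^K))\to\mathrm{TT}(u)$, because $h\mapsto\sum_w\int(A^h_w(t)-t)h_w\,dt$ is continuous.

For large K in the sequence, $\theta(h^K)\le H+\eta/2$. By (a), almost every particle has an option in W costing less than B. By (b), every walk that enters an edge at or after time H+η costs at least B. Hence $\ell(h^K)$ is supported in [0,H+η].

A walk outside W enters its last edge no earlier than Nτ ≥ H+η. It therefore costs at least B and is not a profitable deviation. Thus $h^K$ is an exact equilibrium against all walks, under the fixed tolls $p^{h^K}$ and the fee z.

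Take $g=\ell(h^K)$ for K large enough. If no destination lies on a cycle, Lemma 5 removes the fee. Since u was arbitrary, PoS = 1 in that case. ∎

**Remark.** The cycle condition is exactly what density without fees requires. Under nonnegative tolls, no equilibrium particle continues past its own destination, since stopping is strictly cheaper. Suppose $d_i$ lies on a cycle of a Vickrey network. Let u send commodity i to $d_i$ and once around that cycle, finishing before any other commodity departs. During this period, no implementable flow uses an edge leaving $d_i$. So u is not a limit of implementable flows.

## 4. Proof of Theorem 2

Irrational rotations are known to obstruct dual attainment in optimal transport; see Ambrosio and Pratelli [10] and Beiglböck and Schachermayer [11]. We construct a network in which minimizing travel time forces an obstruction of this kind.

### The instance

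Fix an irrational L∈(2,3), for example 1+√2, and put $(\sigma_0,\sigma_1,\sigma_2)=(0,1,L)$. The nodes are s, m and d. There are three edges $e_0,e_1,e_2$ from s to m, with transit times $1+\sigma_j$, and one edge f from m to d, with transit time 1. All capacities are 1. Put

$$t_j=14-2\sigma_j,\qquad r=\sum_{j=0}^2\mathbf 1_{[0,t_j]},\qquad S=\Big[\tfrac12,\tfrac{L+1}2\Big).$$

All commodities start at s. Commodities 1 and 2 go to m, and commodity 3 goes to d. Their inflow rates are

$$r_3=3\cdot\mathbf 1_{[0,1)\cup[2L+1,2L+2)}+\mathbf 1_{[L,2L)},\qquad r_2=2\cdot\mathbf 1_{L+S},\qquad r_1=r-r_2-r_3.$$

Since r=3 on [0,8] and 2L+2<8, we have $r_1\ge0$. The values of time are arbitrary, subject to $\gamma_1\ne\gamma_2$.

### Step 1: The system optimum

Let $\lambda_j(y)=(t_j-y)^+/2$. A particle that departs at time t, uses $e_j$ and waits ω≥0 in its queue satisfies

$$(1+\sigma_j+\omega)+\lambda_j(t+\omega)\ \ge\ 8-\frac t2+\frac\omega2.$$

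Integrate this over all particles. Each queue discharges at rate at most 1, so the $\lambda_j$-terms total at most $\int_0^\infty\lambda_j=t_j^2/4$. The total time spent on $e_0,e_1,e_2$ is therefore at least

$$\int\Big(8-\frac t2\Big)r(t)\,dt-\sum_j\frac{t_j^2}4.$$

Equality requires zero waiting and discharge rate 1 on each interval $[0,t_j]$. These discharges exhaust the demand. Hence equality holds if and only if

$$g_{e_j}=\mathbf 1_{[0,t_j]}\qquad(j=0,1,2).\tag{7}$$

The total time spent on f is at least $\int r_3$, with equality if and only if $g_f\le1$.

Suppose both bounds are attained. By (7), each of the two rate-3 bursts of commodity 3 splits equally among the three edges. The bursts then enter f at rate 1 on

$$[1,3)\ \cup\ [L+1,L+2)\ \cup\ [2L+2,2L+4)\ \cup\ [3L+2,3L+3).$$

These intervals are disjoint because L>2.

The rest of commodity 3 has volume L, departs during [L,2L), and enters f during [L+1,3L+1). Since L<3, the only free part of this interval is [L+2,2L+2). That part has length L, so it must be filled at rate exactly 1. This determines $g_f$.

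Both bounds can be attained simultaneously. Send this remaining part of commodity 3 along $e_1$, and fill the rest of (7) with commodities 1 and 2. So there is a unique system optimal flow u, and it has no queues.

### Step 2: What implementing tolls must satisfy

For x∈[0,L), put j(x)=2 if x<1, and j(x)=0 otherwise. Define

$$\Delta(x)=\sigma_{j(x)}-1,\qquad Rx=x+\Delta(x).$$

Then R is the rotation x↦x−1 of the circle ℝ/Lℤ. It preserves Lebesgue measure and is ergodic, because L is irrational.

Let h be any walk flow inducing u. A particle of commodity 3 that departs at time L+x must enter f during [L+2,2L+2). It therefore does one of two things:

* it uses $e_1$ and enters f at time L+2+x; or
* it uses $e_{j(x)}$ and enters f at time L+2+Rx.

Let ξ(x)∈[0,1] be the rate taking the first option. Since f receives rate 1, we have ξ(Rx)+1−ξ(x)=1 a.e. By ergodicity, ξ is a.e. constant.

Exactly one other commodity departs at time L+x. Its value of time is $\gamma(x)=\gamma_1+(\gamma_2-\gamma_1)\mathbf 1_S(x)$. By (7), it uses $e_1$ at rate 1−ξ and $e_{j(x)}$ at rate ξ.

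Suppose h is an equilibrium under real-valued measurable tolls p. Put

$$\delta(x)=p_{e_{j(x)}}(L+x)-p_{e_1}(L+x),\qquad q(x)=p_f(L+2+x).$$

If ξ>0, the equilibrium conditions of the two commodities give, for almost all x,

$$\gamma(x)\Delta(x)+\delta(x)\ \le\ 0\ \le\ \gamma_3\Delta(x)+\delta(x)+q(Rx)-q(x).$$

If ξ=0, both inequalities are reversed. Define

$$\psi(x)=\frac{(\gamma_3-\gamma_1)x+q(x)}{\gamma_2-\gamma_1},\qquad F=\mathbf 1_S\,\Delta=L\,\mathbf 1_{[1/2,1)}-\mathbf 1_S.$$

Since Δ(x)=Rx−x, we conclude that ψ∘R−ψ ≥ F a.e. or ψ∘R−ψ ≤ F a.e. The next lemma rules out both possibilities and so proves Theorem 2.

### Step 3: There is no such ψ

**Lemma 7.** *No measurable ψ: [0,L)→ℝ satisfies ψ∘R−ψ ≥ F a.e., and none satisfies ψ∘R−ψ ≤ F a.e.*

*Proof.* We first show that either inequality forces equality. Note that ∫F = L/2−L/2 = 0.

Suppose ψ∘R−ψ ≥ F, and let $\psi_n$ be the truncation of ψ to [−n,n]. The functions $\psi_n\circ R-\psi_n$ have integral zero, are at least −|F|, and converge pointwise to ψ∘R−ψ. Fatou's lemma gives ∫(ψ∘R−ψ) ≤ 0 = ∫F. Hence

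$$\psi\circ R-\psi=F\quad\text{a.e.}\tag{8}$$

For the other inequality, apply the same argument to −ψ and −F.

Choose coprime integers k,n with n→∞ and $|1/L-k/n|<1/n^2$. Then $R^n$ is the rotation by kL−n, which tends to 0. Translation is continuous in measure on measurable functions, by Lusin's theorem. So (8) implies

$$F_n:=\sum_{i=0}^{n-1}F\circ R^i=\psi\circ R^n-\psi\ \longrightarrow\ 0\quad\text{in measure}.\tag{9}$$

We contradict (9) using the counting argument behind the Denjoy–Koksma inequality. For 0≤i<n, the point $R^ix$ lies within distance L/n of x−ikL/n on the circle. The latter points form a grid of spacing L/n. An arc of length β therefore contains nβ/L of the points $R^ix$, up to an error of at most 3.

Let $n_1$ and $n_2$ count these points in [1/2,1) and in S, respectively. Then the integers

$$a=2n_1-k,\qquad b=2n_2-n$$

satisfy |a|,|b|≤7. They are not both zero, because k and n are not both even. Moreover,

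$$2F_n(x)=2Ln_1-2n_2=(La-b)+(kL-n).$$

Since L is irrational, |La−b| has a positive minimum κ over these finitely many pairs (a,b). For large n we thus have $|F_n(x)|\ge\kappa/4$ for every x, contradicting (9). ∎

### Consequence for duality

The master problem P(u) of [1, 3] is

$$\min\Big\{\sum_i\sum_{w\in\mathcal W_i}\int\gamma_i(A^u_w(t)-t)h_w(t)\,dt\ :\ h\text{ a walk flow},\ \ell^u(h)\le u\Big\}.$$

**Corollary 8.** *For the flow u above, P(u) has an optimal solution inducing u, although u is not implementable. Hence the converse of [1, Thm. 3.1] is false. The strong duality hypothesis of [3] fails with two destinations, even for bounded support and constant travel times.*

*Proof.* There are finitely many walks, and $\ell^u$ is a sum of translations. The feasible set is therefore nonempty and weakly compact, so an optimum exists. Every feasible h sends total volume ∫r into $e_0,e_1,e_2$ and volume $\int r_3$ into f, as u does. Thus $\ell^u(h)=u$, and ℓ(h)=u by (L1). If strong duality held, the characterization in [3] would make u implementable. ∎

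## 5. Proof of Theorem 3

We use two ideas from [1]. A commodity may help another by leaving its own destination, and a long stream at full capacity makes a backlog persist. Here a single commodity plays both roles.

### The instance

Let M≥2000 and ε=1/M. For convenience, the clock starts at −2000. The network has the following edges.

| Edge | From → to | Transit time | Capacity |
|---|---|---|---|
| e | s → v₁ | ε | 12 |
| a | v₁ → v₂ | ε | 7 |
| b | v₁ → v₂ | 200 | 12 |
| c | v₁ → v₄ | 1 | 12 |
| f | v₂ → v₃ | ε | 7 |
| k | v₃ → v₄ | ε | 7 |
| x | v₄ → $d_X$ | ε | 6 |
| y | v₃ → $d_Y$ | ε | 1 |
| o | $d_X$ → s | 2000−5ε | 6 |

Commodities X and Y start at s, have destinations $d_X$ and $d_Y$, and have inflow rates

$$r_X=6\cdot\mathbf 1_{[-2000,-1900]}+6\cdot\mathbf 1_{[152,M]},\qquad r_Y=12\cdot\mathbf 1_{[0,100]}+\mathbf 1_{[1300,M]}.$$

For each commodity, call the first summand its *early* flow and the second its *late* flow.

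### A flow of bounded cost

Use the following routes.

* Early X takes (e,a,f,k,x,o,e,c,x).
* At each departure time, 7/8 of early Y takes (e,a,f,y), and 1/8 takes (e,b,f,y).
* Late X takes (e,a,f,k,x), and late Y takes (e,a,f,y).

Early X re-enters e during [0,100], together with early Y. A queue forms and is empty again at time 150. During [ε,150+ε], edge e releases X at rate 4 and Y at rate 8. Early X finishes before time 152.

Early Y enters f at rate 7 during [2ε,150+2ε], before late X departs. It also enters f at rate 1 during [200+ε,350+ε], alongside late X at rate 6. So neither a nor f has a queue. The only other queue is on y, and it is empty from time 1200+3ε onward.

Thus the late flow, of volume at most 7M, never waits and has travel time at most 5ε. Hence

$$\mathrm{TT}\le 600\cdot2152+1200\cdot1201+35<3\cdot10^6.\tag{10}$$

### Every implementable flow is expensive

Consider an equilibrium under nonnegative tolls. Commodity X does not use o, because stopping at $d_X$ is strictly cheaper. This is the only equilibrium property we need.

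Let $N_X(t)$ and $N_Y(t)$ be the volumes that have departed but not finished by time t. Then $\mathrm{TT}=\int(N_X+N_Y)\,dt$. The capacities of x and y imply that $N_X$ is nondecreasing on [152,M] and $N_Y$ is nondecreasing on [1300,M]. We claim that

$$N_X(1300)+N_Y(1300)>\tfrac15.\tag{11}$$

Suppose not. Then $N_X\le1/5$ throughout [152,1300].

Only Y can use o, so nothing leaves o before time 1999. Early Y therefore meets no queue on e and first reaches v₁ during [ε,100+ε]. Let $V_a,V_b,V_c$ be the volumes of it that then enter a, b and c. They sum to 1200. We bound each of them.

*Edge c.* Any Y-flow entering c must later traverse o, so it is unfinished at time 1300. Hence $V_c\le1/5$.

*Edge a.* Suppose $V_a\ge1071=7\cdot153$. By (V), everything entering a from time 152 onward leaves after time 153. Edges b and c have transit time at least 1. So no X-particle departing during [152,153] finishes by time 153. This gives $N_X(153)\ge6$, a contradiction. Hence $V_a<1071$.

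*Edge b.* The inflow into b is at most 12, so b has no queue. The volume $V_b$ therefore enters f during I=[200+ε,300+ε].

During I, volume 600 of X departs, and all but at most 1/5 of it finishes within I. Every X-walk uses f or c. The X-flow entering c during a unit subinterval (t−1,t] of I is unfinished at time t, so its volume is at most 1/5. Thus at most 20 units of X enter c during I, and at least 579 units of X enter f during I.

Suppose $V_b\ge128$. Then volume at least 707=7·101 enters f during I. By (V), everything entering f from time 300+ε onward leaves after time 301+ε. Since c has transit time 1, no X-particle departing during [300+ε,301+ε] finishes by time 301+ε. This gives $N_X(301+\varepsilon)\ge6$, a contradiction. Hence $V_b<128$.

Together, these bounds give 1200 < 1071+128+1/5, which is false. This proves (11).

By monotonicity of $N_X$ and $N_Y$, every implementable flow has TT ≥ (M−1300)/5. Combining this with (10),

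$$\mathrm{PoS}\ \ge\ \frac{M-1300}{1.5\cdot10^7}\ \longrightarrow\ \infty\qquad(M\to\infty).$$

This proves Theorem 3. The argument applies even if each commodity is charged its own nonnegative tolls. ∎

## 6. Remaining questions

The proof of Theorem 1 gives neither an algorithm nor a bound on the tolls in terms of η. Theorem 2 uses one irrational parameter, and we leave open whether an acyclic example with rational data exists.
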